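# 1/F NOISE IN THE NONLINEAR STOCHASTIC GINZBURG-LANDAU EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $1/f^\alpha$ law with $\alpha=2-D/2$, known from the linearized complex Ginzburg-Landau equation, is proved for the full nonlinear equation on a lattice with detailed-balance (Gibbs) statistics. At small temperature $T$ the spectrum of the order parameter obeys the law, up to constant factors, down to frequencies of order $T^2$ in one dimension and $e^{-\gamma/T}$ in two and three. In one and two dimensions these ranges are optimal up to constants. In three dimensions the phase spectrum obeys the law down to zero frequency, at every temperature in the ordered phase, and the noise of the order parameter is at least as strong.

A standard model of a noisy order-disorder transition is the complex Ginzburg-Landau equation (CGLE). On the periodic lattice $(\mathbb Z/L\mathbb Z)^D$, with $L$ even, it reads

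$$dA_x=(1+ib)\left(pA_x-|A_x|^2A_x+\Delta A_x\right)dt+\sqrt{2T}\,dW_x .\tag{1}$$

Here $p>0$, $b$ is real, and the real and imaginary parts of the $W_x$ are independent standard Brownian motions. This is the CGLE of [1] with equal dispersion coefficients $c=b$, in the frame rotating with the condensate (the $T$ of [1] is twice ours). It covers real coefficients, $b=0$, and the damped Gross-Pitaevskii equation. Averages $\langle\cdot\rangle$ refer to its stationary measure

$$\mu\propto e^{-H/T},\qquad H=\tfrac12\sum_{\text{edges }xy}|A_x-A_y|^2+\sum_xU(A_x),\qquad U=\tfrac14(|A|^2-p)^2 .$$

Staliunas [1] linearized the CGLE about a homogeneous state. He obtained the phase spectrum $T/(\omega^2+k^4)$, and from it local noise of the form $1/f^{2-D/2}$, and supported this by simulations [1,2]. Other treatments of the ordered state use the spin-wave approximation [3] or field-theoretic expansions [4]. Rigorous space-time asymptotics are known for interface models with a real field and a convex energy [5], which have neither an amplitude nor vortices. For circle-valued spins in $D\ge2$, even a polynomial bound on the relaxation time is listed as open in [6]. Variational arguments bound relaxation times from below [7], but do not give the spectrum at a prescribed frequency. I know of no earlier proof of the $1/f^\alpha$ law for (1).

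This letter proves the law without linearization. For an observable $f$ and $\omega\neq0$ let

$$S_f(\omega)=\int e^{-i\omega s}\big\langle f(A(s))\,\overline{f(A(0))}\big\rangle\,ds .$$

Put $e_k(x)=L^{-D/2}e^{ikx}$, $\hat A_k=\sum_xe_k(x)A_x$ and $\lambda_k=\sum_j2(1-\cos k_j)$. Write $S_A(\omega)$ for the spectrum of $A_0$, and $S_A(k,\omega)$ for that of $\hat A_k$. Translation invariance gives $S_A(\omega)=L^{-D}\sum_kS_A(k,\omega)$. The constants $C$, and those implied by $\lesssim$ and $\asymp$, depend only on $p,b,D$ and an arbitrary fixed upper bound $T_1$ for $T$.

**Theorem 1.** *Let $D=1,2$ or $3$. There are $T_0,\gamma,K>0$ such that for $T\le T_0$ and all $L\ge e^{3\gamma/T}$,*

$$S_A(\omega)\asymp\frac{T}{|\omega|^{2-D/2}}\qquad\text{for }\omega_D\le|\omega|\le1,\tag{2}$$

*where $\omega_1=KT^2$ and $\omega_2=\omega_3=e^{-\gamma/T}$.*

The second result concerns the phase. When vortices are present, $\arg A$ is multivalued. Its single-valued part is the potential $\Phi$ of the longitudinal current:

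$$\Delta\Phi_x=\sum_{y\sim x}\operatorname{Im}(\overline{A_x}A_y),\qquad\sum_x\Phi_x=0 .$$

In the linear approximation $\Phi$ is proportional to the phase variable $b_-$ of [1], with its spatial mean removed. Let $M=L^{-D}\sum_xA_x$ and $m^2=\langle|M|^2\rangle$. The ordered phase consists of the parameters for which $m$ stays bounded away from zero as $L\to\infty$. For $D\ge3$ it includes all small $T$ [8].

**Theorem 2.** *Let $D\ge3$, $T\le T_1$ and $L^{D-2}\ge CT/m^2$. For all $k\ne0$ and $\omega\neq0$,*

$$\frac{m^8T}{\omega^2+\lambda_k^2}\lesssim S_\Phi(k,\omega)\lesssim\frac{T}{\lambda_k(\lambda_k+|\omega|)},\qquad S_A(k,\omega)\gtrsim\frac{m^8T}{\omega^2+\lambda_k^2}.\tag{3}$$

*Consequently, for $L^{-2}\le|\omega|\le1$,*

$$m^8T\,s_D(\omega)\lesssim S_\Phi(\omega)\lesssim T\,s_D(\omega),\qquad S_A(\omega)\gtrsim m^8T\,s_D(\omega),\tag{4}$$

*where $s_3=|\omega|^{-1/2}$, $s_4=\log(2/|\omega|)$, and $s_D=1$ for $D\ge5$.*

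The proofs use two published consequences of reflection positivity. These are Gaussian domination [8] and the chessboard estimate [9]:

$$\Big\langle e^{\operatorname{Re}\sum_e\bar z_e\nabla_eA/T}\Big\rangle\le e^{\sum_e|z_e|^2/2T},\qquad\langle F(A_0)\rangle\le\Big\langle\prod_xF(A_x)\Big\rangle^{1/L^D},$$

for any complex function $z$ on edges and any $F\ge0$. The first gives

$$\langle|\hat A_k|^4\rangle^{1/2}\lesssim T/\lambda_k\quad(k\ne0),\qquad\mu(|\nabla_eA|>s)\le4e^{-s^2/4T}.\tag{5}$$

In the second take $F=e^{U/2T}$. The integral of $e^{-H/T}\prod F$ is at most $C^{L^D}$. Restricting to $|A_x-\sqrt p|\le\sqrt T$ shows that the partition function is at least $(T/C)^{L^D}$. Hence

$$\langle e^{U(A_0)/2T}\rangle\lesssim1/T .\tag{6}$$

By Jensen's inequality, every moment of $A_0$ is bounded uniformly in $L$ and $T\le T_1$, and $\langle|A_0|^2\rangle\to p$ as $T\to0$, uniformly in $L$.

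The spectra are next expressed through the generator $-\mathcal L$ of (1). Write $(f,g)=\langle f\bar g\rangle$ and $\|f\|^2=(f,f)$. Let grad be the gradient in configuration space, and let $J$ rotate each $A_x$-plane by $\pi/2$. Integration by parts gives

$$(\mathcal Lf,g)=\mathcal E_b(f,g):=T\big\langle(1-bJ)\operatorname{grad}f\cdot\operatorname{grad}\bar g\big\rangle .$$

With $\mathcal E(f)=T\langle|\operatorname{grad}f|^2\rangle$, one has $\operatorname{Re}\mathcal E_b(f,f)=\mathcal E(f)$ and $|\mathcal E_b(f,g)|^2\le(1+b^2)\mathcal E(f)\mathcal E(g)$. So $\mathcal L$ is sectorial, and $u=(i\omega+\mathcal L)^{-1}f$ exists for $\omega\ne0$. The real and imaginary parts of $(f,u)=i\omega\|u\|^2+\mathcal E_b(u,u)$ give

$$S_f(\omega)=2\operatorname{Re}(u,f)=2\mathcal E(u),\qquad\mathcal E(u)+|\omega|\|u\|^2\lesssim|(f,u)| .\tag{7}$$

In particular $\sqrt{S_f}$ is a seminorm in $f$. As in Kipnis-Varadhan theory [10], let $\|Y\|_{-1}$ be the least $n$ such that $|(Y,g)|\le n\,\mathcal E(g)^{1/2}$ for all $g$.

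**Lemma 1.** *Let $q=|(f,Y)|$.*

*a) If $|(f,g)|\le n_1\mathcal E(g)^{1/2}+n_2\|g\|$ for all $g$, then $S_f\lesssim n_1^2+n_2^2/|\omega|$.*

*b) $S_f\lesssim\mathcal E(f)/\omega^2$.*

*c) $S_f\gtrsim\min\Big\{\dfrac{q^2}{\omega^2\|Y\|_{-1}^2},\ \dfrac{q^4}{\|Y\|^4\mathcal E(f)}\Big\}$.*

*d) $S_Y\gtrsim\min\Big\{\dfrac{q^4}{\omega^2\|Y\|_{-1}^2\|f\|^4},\ \dfrac{q^2}{\mathcal E(f)}\Big\}$.*

*Proof.* Part a) follows from (7) with $g=u$.

The function $z=\mathcal Lu=f-i\omega u$ satisfies $i\omega(z,g)+\mathcal E_b(z,g)=\mathcal E_b(f,g)$. Taking $g=z$ and real parts gives $\mathcal E(z)\lesssim\mathcal E(f)$. Since $i\omega u=f-z$, this proves b).

Also $\|z\|^2=\mathcal E_b(u,z)\lesssim\mathcal E(u)^{1/2}\mathcal E(f)^{1/2}$. Pairing $f=i\omega u+z$ with $Y$ gives

$$q\lesssim|\omega|\,\|Y\|_{-1}\mathcal E(u)^{1/2}+\|Y\|\,\mathcal E(u)^{1/4}\mathcal E(f)^{1/4}.$$

One of the two terms is $\gtrsim q$, which proves c).

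For d) take instead $u=(i\omega+\mathcal L)^{-1}Y$. Then $q\lesssim|\omega|\|u\|\|f\|+\mathcal E(u)^{1/2}\mathcal E(f)^{1/2}$, while (7) gives $|\omega|\|u\|^2\lesssim\|Y\|_{-1}\mathcal E(u)^{1/2}$. Substitute and argue as in c). ∎

Suitable functions $Y$ come from phase invariance, through the identity behind the classical Bogoliubov inequality [11]. Let $\partial_x=\partial/\partial\arg A_x$ and $\tau_x=\partial_xH=-\Delta\Phi_x$. Then $\langle\tau_xF\rangle=T\langle\partial_xF\rangle$. For polynomials $w_x$ in $A$ and $\bar A$, put $Y=\sum_x(\tau_xw_x-T\partial_xw_x)$. It follows that

$$(Y,g)=T\sum_x\langle w_x\partial_x\bar g\rangle,\qquad\|Y\|_{-1}^2\le T\sum_x\langle|w_x|^2|A_x|^2\rangle .\tag{8}$$

Take $g=Y$ and integrate by parts once more, in the term containing $\tau_yw_x\partial_x\bar w_y$. This gives

$$\|Y\|^2=T\sum_{\text{edges }xy}\big\langle\operatorname{Re}(\overline{A_x}A_y)\,|w_x-w_y|^2\big\rangle+T^2\sum_{x,y}\langle\partial_yw_x\,\partial_x\bar w_y\rangle .\tag{9}$$

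The spatio-temporal spectrum of the phase follows from the choice $w_x=e_k(x)$, for which $Y=\lambda_k\hat\Phi_k$. Equations (8) and (9) give $\|Y\|_{-1}^2\lesssim T$ and $\|Y\|^2\lesssim T\lambda_k$. By Lemma 1a, $S_Y\lesssim T\min(1,\lambda_k/|\omega|)$. This is the upper bound in (3).

For the lower bound take $f=\overline M\hat A_k$. Then $\mathcal E(f)\lesssim T$, and $\|f\|^2\lesssim T/\lambda_k$ by (5). Equation (8) gives

$$q=T\,\big|m^2-L^{-D}\langle|\hat A_k|^2\rangle\big|\ge Tm^2/2,$$

because $L^{-D}\langle|\hat A_k|^2\rangle\lesssim TL^{2-D}$. Lemma 1d yields $S_Y\gtrsim m^8T\lambda_k^2/(\omega^2+\lambda_k^2)$, as required.

For the order parameter, fix an integer $1\le R\le L$. Let $m_R^2$ be the mean square of the average of $A$ over a cube of side $R$. Let $h$ be the uniform probability on this cube convolved with its reflection. Then $\sum|\nabla h|\lesssim1/R$ and $\sum h^2\le R^{-D}$. Choose

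$$f=\hat A_k,\qquad w_x=e_k(x)\sum_yh(y-x)A_y .$$

Now $\mathcal E(f)=2T$. Equations (8), (9) and the moment bounds give

$$q=Tm_R^2,\qquad\|Y\|_{-1}^2\lesssim T,\qquad\|Y\|^2\lesssim T(\lambda_k+R^{-2}+TR^{-D}).$$

By Lemma 1c, in any dimension and for any $k$,

$$S_A(k,\omega)\gtrsim\frac{m_R^8\,T}{\omega^2+(\lambda_k+R^{-2}+TR^{-D})^2}.\tag{10}$$

The choice $R=L$ completes (3). Summing (3) over $k\neq0$, with $\lambda_k\asymp|k|^2$, gives (4). Theorem 2 is proved.

The lower bound in Theorem 1 also follows from (10). Take $R=\lceil|\omega|^{-1/2}\rceil$. By (5),

$$\langle|A_0|^2\rangle-m_R^2\lesssim TL^{-D}\sum_{k\ne0}\min(R^2,|k|^{-2})\lesssim\begin{cases}TR,&D=1,\\ T(1+\log R),&D=2,\\ T,&D=3.\end{cases}$$

For $K$ large and $\gamma,T_0$ small, this gives $m_R^2\ge p/2$ in the range of (2). In that range also $TR^{-D}\lesssim|\omega|$. So each mode with $|k|^2\le|\omega|$ has $S_A(k,\omega)\gtrsim T/\omega^2$. These modes form a fraction $\gtrsim|\omega|^{D/2}$ of all modes, and therefore $S_A(\omega)\gtrsim T|\omega|^{D/2-2}$.

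The upper bound in Theorem 1 is harder, since $H$ is not convex and a large system contains vortices. It will be obtained from an auxiliary convex dynamics, which serves only to split $A_0$ into parts covered by Lemma 1. Estimating such a dynamics through its linearization is an idea of Helffer and Sjöstrand and of Naddaf and Spencer [12]. Here amplitude and phase are coupled, so the scalar heat-kernel bounds used in [5,12] do not apply, and Lemma 2 replaces them.

Let $B$ be the cube of odd side $N\asymp e^{2\gamma/T}$ centred at $0$. Write

$$A_x=(\sqrt p+\rho_x)\,e^{iv_x/\sqrt p},\qquad X=(\rho_x,v_x)_{x\in B}.$$

Fix a small $\delta<\sqrt p/2$ and assume $T\le\delta^2$. Let $\Omega$ be the event that $|\rho_x|<\delta$ at all sites of $B$ and $|\nabla_ev|<\delta$ on all edges of $B$, with principal values for phase differences. On $\Omega$ no plaquette of $B$ carries a vortex. Hence $v$ lifts to a real function on $B$, unique up to a common shift by a multiple of $2\pi\sqrt p$.

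In the coordinates $X$, the density of $\mu$ is proportional to $e^{-H_*/T}$, where $H_*=H-T\sum_{x\in B}\log(1+\rho_x/\sqrt p)$. The quadratic part of $H$ has the matrix

$$Q=(2p-\Delta)\oplus(-\Delta).$$

The rest of $H_*$ inside $B$ consists of the logarithms and of site and edge terms that vanish to third order in $\mathcal GX:=(\rho,\nabla v)$. Multiply each of these terms by a smooth cutoff, equal to 1 when its arguments are at most $\delta$ in modulus and to 0 when one exceeds $2\delta$. Join opposite faces of $B$ to form a torus. The resulting energy $\tilde H$ on $\mathbb R^{2B}$ is invariant under common shifts of $v$, and everywhere

$$\operatorname{Hess}\tilde H=Q+\mathcal G^{\mathsf T}a(X)\,\mathcal G ,\tag{11}$$

where $a$ is symmetric, has bounded range, and has entries $O(\delta+T/\delta)=O(\delta)$. Below, $|\cdot|_1$ and $|\cdot|_2$ are the lattice $\ell^1$ and $\ell^2$ norms.

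**Lemma 2.** *Let $D\le3$. On the torus $B$, let $\dot Z=-(Q+\mathcal G^{\mathsf T}a(s)\mathcal G)Z$, where $a(s)$ is any continuous family of matrices as in (11). Let $Z(0)$ be a unit vector supported at $0$. If $\delta$ is small, depending only on $p$ and $D$, then*

$$|Z(s)|_2\lesssim(1+s)^{-D/4}\quad(s\le N^2),\qquad|Z_x(s)|\lesssim e^{Cs-|x|/C}.$$

*Proof.* The second bound follows from the Picard series, since the coefficient matrix is bounded and has bounded range.

For the first, put $\Theta=\max_{s\le N^2}(1+s)^{D/4}|Z(s)|_2\ge1$. Since $Z\cdot QZ\asymp|\mathcal GZ|_2^2$, the energy identity gives, for small $\delta$,

$$\int_s^{s'}|\mathcal GZ|_2^2\lesssim|Z(s)|_2^2\qquad(s'>s).\tag{12}$$

Let $\zeta(x)=1+|x|^2$, using the distance on the torus. At neighbouring sites the values of $\zeta$ are comparable, and $|\nabla\zeta^2|\lesssim\zeta^{3/2}$. Testing the equation with $\zeta^2Z$ and using Young's inequality gives

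$$\frac d{ds}|\zeta Z|_2^2+C^{-1}|\zeta\,\mathcal GZ|_2^2\lesssim|\zeta^{1/2}Z|_2^2\le|\zeta Z|_2\,|Z|_2 .$$

As $D<4$, integration yields first $|\zeta Z(s)|_2\lesssim\Theta(1+s)^{1-D/4}$, and then

$$\int_0^s|\zeta\,\mathcal GZ|_2^2\lesssim\Theta^2(1+s)^{2-D/2}.\tag{13}$$

For $\sigma\ge1$ one has $\sum_x(1+\zeta/\sigma)^{-2}\lesssim\sigma^{D/2}$. Hence $|F|_1\lesssim\sigma^{D/4}(|F|_2+|\zeta F|_2/\sigma)$ for every $F$. By (12), (13) and the Cauchy-Schwarz inequality, the integral of $|\mathcal GZ|_1$ over $\sigma\le1+s\le2\sigma$ is $\lesssim\Theta\sqrt\sigma$. Summing over dyadic $\sigma$,

$$\int_0^s|\mathcal GZ|_1\lesssim\Theta(1+s)^{1/2}.\tag{14}$$

Now use Duhamel's formula,

$$Z(s)=e^{-sQ}Z(0)-\int_0^se^{-(s-s')Q}\mathcal G^{\mathsf T}a\,\mathcal GZ(s')\,ds' .$$

For $s\le N^2$, Fourier transformation shows that the $\ell^1\to\ell^2$ norms of $e^{-sQ}$ and $e^{-sQ}\mathcal G^{\mathsf T}$ are $\lesssim(1+s)^{-D/4}$ and $\lesssim(1+s)^{-D/4-1/2}$. By (14), the integral over $[0,s/2]$ has norm $\lesssim\delta\Theta(1+s)^{-D/4}$. By the energy estimate for $Q$ and by (12), the integral over $[s/2,s]$ has norm

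$$\lesssim\delta\Big(\int_{s/2}^s|\mathcal GZ|_2^2\Big)^{1/2}\lesssim\delta\,|Z(s/2)|_2\lesssim\delta\Theta(1+s)^{-D/4}.$$

Thus $\Theta\le C+C\delta\Theta$, and $\Theta\lesssim1$ for small $\delta$. ∎

Fix such a $\delta$. Let $P_s$ be the semigroup of $dX=-\operatorname{grad}\tilde H\,ds+\sqrt{2T}\,dW$. Let $f=\varphi(\rho_0)e^{iv_0/\sqrt p}$, where $\varphi$ is smooth, compactly supported, and equal to $\sqrt p+\rho$ for $|\rho|\le\delta$. Then $f=A_0$ on $\Omega$. Each $P_sf$ is independent of the choice of lift, so it is a smooth function on $\Omega$.

The gradient of $P_sf$ is the expectation of the transposed Jacobian of the stochastic flow applied to $\operatorname{grad}f(X(s))$. The transposed Jacobian is a propagator of the equation in Lemma 2, with time-reversed coefficients. The vector $\operatorname{grad}f$ is bounded and supported at $0$. So both bounds of Lemma 2 hold for $\operatorname{grad}P_sf$, at every configuration.

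Let $t=1/|\omega|\in[1,e^{\gamma/T}]$ and $V=\int_0^t\operatorname{grad}P_sf\,ds$. Then

$$f-P_tf=\operatorname{grad}\tilde H\cdot V-T\operatorname{div}V,\qquad|V|_2\lesssim t^{1-D/4},\qquad|\operatorname{grad}P_tf|_2\lesssim t^{-D/4}.\tag{15}$$

Since $t\lesssim\sqrt N$, one also has $|V_x|\lesssim e^{-N/C}$ on the faces of $B$.

Let $\chi$ be a product of smooth cutoffs, one for each site and each edge of $B$. Each factor equals 1 when its variable $|\rho_x|$ or $|\nabla_ev|$ is at most $\delta/2$, and vanishes when it exceeds $3\delta/4$. Then $|\operatorname{grad}\chi|_2\lesssim N^D$. By (5), (6) and a union bound,

$$\eta:=\mu(\chi\ne1)\lesssim N^De^{-\gamma_1/T},$$

where $\gamma_1>0$ depends only on $p$ and $\delta$. Decompose

$$A_0=\chi(f-P_tf)+\chi P_tf+(1-\chi)A_0 .\tag{16}$$

For the first term, (15) and integration by parts with respect to the true measure $\mu$ give

$$\big(\chi(f-P_tf),g\big)=T\big\langle V\cdot\operatorname{grad}(\chi\bar g)\big\rangle+\big\langle\chi\bar g\;V\cdot\operatorname{grad}(\tilde H-H_*)\big\rangle .$$

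On $\Omega$, the gradients of $\tilde H$ and $H_*$ agree at every site not on a face of $B$. At a site $x$ on a face they differ by $\lesssim N+\sum_{y\sim x}|A_y|$. Gradient norms in the coordinates $X$ and $(A_x)_{x\in B}$ are comparable on $\Omega$. So Lemma 1a applies with

$$n_1\lesssim T^{1/2}t^{1-D/4},\qquad n_2\lesssim tN^D\eta^{1/2}+N^{D+1}e^{-N/C}.$$

The spectrum of the first term is therefore $\lesssim Tt^{2-D/2}+tn_2^2$.

By Lemma 1b and (15), the spectrum of the second term is $\lesssim Tt^2(t^{-D/2}+N^{2D}\eta)$. By Lemma 1a with $n_1=0$, that of the third is $\lesssim t\,\|(1-\chi)A_0\|^2\lesssim t\eta^{1/2}$.

Choose $\gamma$ small compared with $\gamma_1$. Then all contributions other than $Tt^{2-D/2}$ are exponentially small in $1/T$, and hence at most $T$ for small $T_0$. Since $\sqrt{S_f}$ is a seminorm, (16) gives $S_A(\omega)\lesssim Tt^{2-D/2}$. Theorem 1 is proved.

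In summary, the exponents $3/2$, $1$ and $1/2$ of [1] are those of the nonlinear equation. In one and two dimensions the frequency ranges in (2) cannot be extended, except for the constants $K$ and $\gamma$. Indeed, the total power $\int S_A\,d\omega/2\pi=\langle|A_0|^2\rangle$ is bounded. A bound $S_A\gtrsim T|\omega|^{D/2-2}$ on $[\omega_*,1]$ therefore forces $\omega_*\gtrsim T^2$ for $D=1$, and $\omega_*\ge e^{-C/T}$ for $D=2$.

In three dimensions there is no such cutoff. By (4), the $1/f^{1/2}$ phase noise extends to zero frequency in the infinite system, throughout the ordered phase. It is not an artefact of the inverse Laplacian in the definition of $\Phi$. For $p<0$ one has $\operatorname{Hess}H\ge|p|$, and the Poincaré inequality together with (9) gives $\|\lambda_k\hat\Phi_k\|_{-1}^2\lesssim T\lambda_k$. Then $S_\Phi(k,\omega)\lesssim T/\lambda_k$, so $S_\Phi(\omega)$ is bounded for $D\ge3$. The logarithmic divergence in four dimensions and the bounded spectrum in higher dimensions, both predicted in [1], are contained in (4) for the phase.

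Two cases are not settled here. For $D=3$ and $|\omega|<e^{-\gamma/T}$, the spectrum of $A$ itself is bounded only from below, because the argument does not control the relaxation of vortex loops. For unequal dispersion coefficients $b\ne c$, the measure $\mu$ is not stationary, and the proofs do not apply.
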